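\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title[$W_k$ minimal series and monomial bases]
{Principal subspaces for the $W_k$ minimal series and monomial bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every irreducible module in every minimal series $W_k(p,p')$, tensored with a Fock space, we construct a semi-infinite monomial basis from the Fourier components of the fundamental field. The case $k=2$, $p=3$ contains the theorem of Feigin, Jimbo and Miwa. The relations of the vacuum principal subspace are generated in degree $k+1$ if $p=k+1$, and in degree two otherwise. We also prove the conjecture of Feigin, Jimbo, Miwa and Mukhin on admissible Jack polynomials, and the conjecture of the same authors and Takeyama on monomial bases of Virasoro minimal modules.
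\end{abstract}
\maketitle

\section{Introduction}

On the level $k$ vacuum module of $\widehat{\mathfrak{sl}}_2$, the current $e(z)$ commutes with itself and satisfies $e(z)^{k+1}=0$. Its Fourier components generate from the vacuum the principal subspace of \cite{FS}. This subspace has a basis of monomials $e_{-m_n-1}\cdots e_{-m_1-1}$ with
\begin{equation}\label{kr}
0\le m_1\le\cdots\le m_n,\qquad m_{l+k}-m_l\ge r,
\end{equation}
where $r=2$. Feigin, Jimbo and Miwa \cite{FJM} realized \eqref{kr} with $k=2$ and $r\not\equiv1\bmod 3$. Their current is the $(2,1)$ field of the Virasoro minimal series $(3,r+2)$ multiplied by a vertex operator. They showed that its relations are generated by cubic ones, and that semi-infinite monomials give a basis of the resulting vertex operator algebra.

Two extensions were later conjectured. The first raises the rank. In \cite{FJMM} the Jack polynomials with parameter $-(r-1)/(k+1)$ labelled by \eqref{kr} were shown to span an ideal $I_n^{(k,r)}$. This ideal was expected to be the space of all correlation functions of an abelian current attached to $W_k(k+1,k+r)$, and the cases $k=2$ and $r=2$ were settled there. Estienne and Santachiara \cite{ES} identified correlators of primary fields in this theory with Jack polynomials. The link between degenerate fields and Calogero--Sutherland operators was developed in \cite{EPSS}, and the vanishing properties of $I_n^{(k,r)}$ were established in \cite{BGS}.

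The second extension stays with the Virasoro algebra and allows any series $(p,p')$, where the $(2,1)$ field is no longer abelian. A monomial basis was found in \cite{FJMMT1} for $1<p'/p<2$. A basis of $M_{r,1}$ for all $p<p'$ was conjectured in \cite{FJMMT2} and proved there for $p=3$; see also \cite{JM}. We know of no complete proof of either conjecture.

Here we treat arbitrary $k,p,p'$ and obtain the following.
\begin{enumerate}
\item A monomial basis of every principal subspace, and a semi-infinite one of every irreducible module tensored with a Fock space.
\item The degree of the defining relations of the vacuum principal subspace.
\item The conjecture of \cite{FJMM}.
\item The conjecture of \cite{FJMMT2}, and bases of all $M_{r,s}$ for $4\le p<p'$.
\end{enumerate}
Our monomials are labelled by a version of cylindric partitions \cite{GK}. That such sets have the minimal characters is known from \cite{FFJMM}, where they label eigenvectors in modules over a quantum toroidal algebra. The character formula we obtain is an alternating sum; we do not extend the Gordon type formula of \cite{FJM}.

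Section 2 sets up the fields and states the theorems. Section 3 describes two point functions. In Section 4 we use commuting differential operators to constrain the leading terms of correlation functions. The bases and relations are obtained in Section 5, and Section 6 deals with the Virasoro algebra.

\section{Construction of Principal Subspaces}

\subsection{Notation}
Fix $k\ge2$ and coprime integers $p>k$, $p'\ge k$, with $(p,p')\ne(k+1,k)$. Put $t=p'/p$. Let $W_k(p,p')$ be the simple principal $W$-algebra of $\mathfrak{sl}_k$ at level $-k+p/p'$. As $W_k(p,p')\simeq W_k(p',p)$, only the trivial algebra has been left out.

Let $P^p$ be the set of weakly decreasing integer sequences $(\la_i)_{i\in\Z}$ with $\la_{i+k}=\la_i-(p-k)$. We identify $\la$ with $(\la_1,\dots,\la_k)\in\Z^k$, and write $|\la|$ for the sum of these entries. The unit vectors are $\ve_i$ ($i\in\Z/k\Z$), their sum is $\one$, and $\rho_i=(k+1)/2-i$. Throughout, $\ka,\la\in P^p$ and $\mu\in P^{p'}$.

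Take free bosons with $J_i(z)J_j(w)\sim t\delta_{ij}(z-w)^{-2}$. Put $\theta=1-t$ and define $U_s$ by the Miura transformation
\begin{equation}\label{miura}
(\theta\partial+J_1)\cdots(\theta\partial+J_k)=\sum_{s=0}^kU_s\,(\theta\partial)^{k-s}.
\end{equation}
The fields $U_s(z)=\sum U_{s,(m)}z^{-m-1}$ strongly generate the product of the universal $W$-algebra with the Heisenberg algebra of $U_1$. Consider the Fock vector on which $J_{i,(0)}=t\la_i-\mu_i$. The module it generates has an irreducible quotient $V_{\la,\mu}$, with highest weight vector $v_{\la,\mu}$ of conformal dimension
\[
h(\la,\mu)=\tfrac1{2t}\bigl(\|t(\la+\rho)-(\mu+\rho)\|^2-\theta^2\|\rho\|^2\bigr).
\]
It is the product of a module $L_{\la,\mu}$ and a Fock space. We use three known facts.

\smallskip
(F1) \cite{FKW,Ar1,Ar2} The algebra $W_k(p,p')$ is rational and $C_2$-cofinite, and the $L_{\la,\mu}$ exhaust its irreducible modules. Two modules $V_{\la,\mu}$ are isomorphic exactly when the vectors $t(\la+\rho)-(\mu+\rho)$ agree up to permutation. With $(q)_m=\prod_{j=1}^m(1-q^j)$,
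\begin{equation}\label{FKW}
\ch V_{\la,\mu}=(q)_\infty^{-k}\sum_w\sgn(w)\,q^{h(w\cdot\la,\mu)}.
\end{equation}
Here $w$ runs over the affine Weyl group, viewed as permutations of $\Z$, and $(w\cdot\la)_i=\la_{w(i)}-w(i)+i$.

\smallskip
(F2) \cite[Main Theorem 4]{Cr} We have $L_{\la,\mu}=L_{\la,0}\boxtimes L_{0,\mu}$. The two labels multiply by the fusion rules of $\widehat{\mathfrak{sl}}_k$ at levels $p-k$ and $p'-k$. In particular, fusion with $\ve_1+\dots+\ve_j$ adds $j$ distinct unit vectors in all ways that stay in $P^p$, respectively $P^{p'}$.

\smallskip
(F3) \cite{Hu} Matrix elements of a product $\mathcal Y(\cdot,x_2)\mathcal Y'(\cdot,x_1)$ of intertwining operators converge for $0<|x_1|<|x_2|$. They continue analytically along all paths in $x_1x_2(x_1-x_2)\ne0$. Associativity and commutativity identify the space of such products with the space of iterates and with the space of products in the opposite order.

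\smallskip
Modulo $\Z$, the entries of $t(\la+\rho)-(\mu+\rho)$ are distinct and determine the set $\{\la_i-i\}_{i\in\Z}$. So for fixed $|\la|$ and $|\mu|$ the $V_{\la,\mu}$ are pairwise non-isomorphic, and (F2) gives the dimensions of their spaces of intertwining operators.

\subsection{The fundamental field}
Let $e=v_{\ve_1,0}$. Define $U'_s$ by \eqref{miura} with the first factor omitted, so that $U_s=U'_s+J_1U'_{s-1}+\theta\partial U'_{s-1}$. In the Fock space put $e_s=U'_{s,(-1)}e$; thus $e_0=e$ and $e_k=0$. Since $t+\theta=1$,
\begin{equation}\label{null}
U_{s,(m)}e=0\ \ (m\ge1),\quad U_{s,(0)}e=te_{s-1},\quad U_{s,(-1)}e=e_s+L_{-1}e_{s-1}.
\end{equation}
These relations descend to $V_{\ve_1,0}$.

By (F2), whenever the labels are allowed, the vectors $e$ and $v_{0,-\ve_k}$ give non-zero fields
\[
\phi(z):V_{\la,\mu}\to V_{\la+\ve_i,\mu},\qquad
\tilde\phi(z):V_{\la,\mu}\to V_{\la,\mu-\ve_i},
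\]
unique up to scalars. The first is the product of a primary field $\psi(z):L_{\la,\mu}\to L_{\la+\ve_i,\mu}$ and a bosonic vertex operator of squared momentum $t/k$.

\begin{lem}\label{top}
The matrix elements of $\phi(z)$ and $\tilde\phi(z)$ between highest weight vectors are non-zero.
\end{lem}
\begin{proof}
Write $U_{s,m}=U_{s,(m+s-1)}$. The first relation of \eqref{null} gives
$[U_{s,m},\phi(z)]=z^m[U_{s,0},\phi(z)]$ for all $m$.
In an irreducible module, a vector above the lowest degree is a sum of vectors $U_{s,-m}w$ with $m>0$, and similarly in the dual. So each matrix element of $\phi(z)$ reduces, by induction on the total degree, to a multiple of the one between highest weight vectors. The latter cannot vanish, since $\phi(z)\neq0$.

For $\tilde\phi(z)$, use the generators obtained by moving the powers of $\theta\partial$ in \eqref{miura} to the left. They contain $J_k$ at most linearly and without derivatives. Hence their modes $(m)$ with $m\ge1$ kill $v_{0,-\ve_k}$, and the same argument applies.
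\end{proof}

\subsection{Principal subspaces}
A \emph{box} is an element of the cylinder $\Z^2/\Z(k,k-p)$. The content of $b=(i,j)$ is $\ct(b)=j-i\in\Z/p\Z$. We call $(i,j+1)$ the right neighbour and $(i+1,j)$ the lower neighbour of $b$. Boxes carry the partial order generated by declaring $b$ smaller than these two.

If $\ka_i\le\la_i$ for all $i$, the \emph{shape} $\la/\ka$ consists of the $n=|\la|-|\ka|$ boxes with $\ka_i<j\le\la_i$. A \emph{path} is a listing $T=(b_1,\dots,b_n)$ of these boxes compatible with the order. Equivalently, it leads from $\ka$ to $\la$ inside $P^p$ by adding unit vectors.

A \emph{filling} of $\la/\ka$ is a function $\xi$ with $\xi(b)\in t\ct(b)+\Z$. Note that $\xi(b)$ determines $\ct(b)$. The basic example is
\[
\xi^\mu(i,j)=(j-1)t+(i-1)(1-t)-\mu_i .
\]
For every $\nu\in\Z^k$ and $1\le i\le k$ we have
\begin{equation}\label{hdiff}
h(\nu+\ve_i,\mu)-h(\nu,\mu)-h(\ve_1,0)=\xi^\mu(i,\nu_i+1).
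\end{equation}
Write $\phi(z)=\sum_\eta\phi_\eta z^\eta$. By Lemma \ref{top} we can normalize the field which adds $b=(i,\la_i+1)$ so that
\begin{equation}\label{ext}
\phi_\eta v_{\la,\mu}=0\quad(\eta<\xi^\mu(b)),\qquad
\phi_{\xi^\mu(b)}v_{\la,\mu}=v_{\la+\ve_i,\mu}.
\end{equation}
A path and a filling define a \emph{monomial vector}
\begin{equation}\label{mono}
\phi_{\xi(b_n)}\cdots\phi_{\xi(b_1)}v_{\ka,\mu}\in V_{\la,\mu}.
\end{equation}
The \emph{principal subspace} $W(\la/\ka,\mu)$ is the span of all these vectors.

For $\tau\in t+\Z$ consider the difference conditions
\begin{equation}\tag{$D_\tau$}
\xi(i,j+1)-\xi(i,j)\ge\tau,\qquad \xi(i+1,j)-\xi(i,j)\ge1-\tau,
\end{equation}
imposed whenever both boxes lie in the shape. A filling is \emph{admissible} if it satisfies $(D_t)$ and $\xi\ge\xi^\mu$. The filling $\xi^\mu$ itself is admissible.

\subsection{Main results}
\begin{thm}\label{thm1}
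Fix any one path $T$ of shape $\la/\ka$. The vectors \eqref{mono} with admissible $\xi$ form a basis of $W(\la/\ka,\mu)$. Moreover $V_{\la,\mu}=\bigcup_\ka W(\la/\ka,\mu)$.
\end{thm}

If $T$ is prolonged backwards, \eqref{ext} shows that these bases are nested. Hence, along any semi-infinite path ending at $\la$, the admissible fillings which equal $\xi^\mu$ on all but finitely many boxes label a basis of $V_{\la,\mu}$.

Suppose $(p,p')=(k+1,k+r)$. Then $r\ge2$, and $\la$ is determined by $n=|\la|$. Let $a(z)=\sum a_jz^{-j-1}$ be the product of $\psi(z)$ with the vertex operator of momentum $\beta=\sqrt{r/k}$. It acts on $\bigoplus_{n\in\Z}L_{\la,\mu}\otimes\mathcal F_{n\beta-|\mu|/k\beta}$, where $\mathcal F_\gamma$ is the Fock space of momentum $\gamma$. Let $v$ be the highest weight vector with $n=0$, and let $W^\mu$ be the subspace generated from $v$ by the $a_j$. For $k=2$ and $\mu=0$ this is the setting of \cite{FJM}.

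\begin{thm}\label{thm2}
Let $(p,p')=(k+1,k+r)$. The $a_j$ commute, and the following hold.
\begin{enumerate}
\item $W^\mu$ has the basis $a_{-m_n-1}\cdots a_{-m_1-1}v$, where $m_l\le m_{l+1}$, $m_{l+k}-m_l\ge r$, and $m_l\ge-\mu_l$ for $l\le k$.
\item The annihilator of $v$ in $\C[a_j\mid j<\mu_1]$ is generated in degrees at most $k+1$. For $\mu=0$ it is generated in degree $k+1$.
\item For $\mu=0$, the space of all functions $\br{u,a(x_n)\cdots a(x_1)v}$ is $I_n^{(k,r)}$.
\item The monomials in (1) with $m_n<N$ form a basis of $W^0/\sum_{j>N}a_{-j}W^0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm3}
Let $p\ge k+2$. All relations among monomial vectors on $v_{0,0}$ follow from $\phi_\eta v_{0,0}=0$ $(\eta<0)$ and quadratic relations. Precisely, in the notation of Section 3, $C(\la/0,0)$ consists of the elements of $E^t(\la/0)$ without negative powers of $x_1$.
\end{thm}

Finally let $k=2$. Here $r,s$ denote Kac labels: $L_{\la,\mu}$ is the Virasoro module $M_{r,s}$ with $r=\la_1-\la_2+1$ and $s=\mu_1-\mu_2+1$. Its highest weight vector $\ket{r,s}$ has dimension $\Delta_{r,s}=((rt-s)^2-\theta^2)/4t$. The field $\psi(z)=\sum\psi_{-m}z^{m-\Delta_{2,1}}$ is the $(2,1)$ field, and a path is a sequence $r_0,\dots,r_n$ in $[1,p-1]$ with steps $\pm1$.

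\begin{thm}\label{thm4}
Let $3\le p<p'$. A basis of $M_{r,1}$ is given by the vectors $\psi_{-m_n}\cdots\psi_{-m_1}\ket{1,1}$, along all paths from $r_0=1$ to $r_n=r$, such that $m_1\ge\Delta_{2,1}$ and
\begin{align*}
m_{l+1}-m_l&\ge t/2&&\text{if } r_{l+1}\ne r_{l-1},\\
m_{l+1}-m_l&\ge 3-3t/2&&\text{if } r_{l+1}=r_{l-1}\in\{1,p-1\},\\
m_{l+1}-m_l&>1-t/2&&\text{if } r_{l+1}=r_{l-1}\notin\{1,p-1\},\\
m_{l+2}-m_l&\ge1&&\text{if } r_{l+1}=r_{l-1}\text{ and } r_{l+2}=r_l.
\end{align*}
\end{thm}
This is Conjecture 2.3 of \cite{FJMMT2}. There the third condition is written using the least possible value of $m_{l+1}-m_l$ above $1-t/2$. The modules $M_{r,s}$ with general $s$ are treated in Theorem \ref{thm5}.

\section{Two Point Functions}

\subsection{Functional model}
As in \cite{FS,FJM}, we work with dual spaces. A \emph{series of type $T$} is an element of $x^\eta\C[[x_1/x_2,\dots,x_{n-1}/x_n]]$ for some $\eta$ with $\eta_l\in t\ct(b_l)+\Z$. We identify its exponents $(\xi_1,\dots,\xi_n)$ with fillings by $\xi(b_l)=\xi_l$. The lexicographically smallest exponent is called \emph{leading}. We shall often use the following observation.
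\begin{equation}\label{block}
\parbox{0.85\textwidth}{If $\xi$ is the leading exponent of a series, then $(\xi_l,\dots,\xi_{l'})$ is the leading exponent of its coefficient of $\prod_{j\notin[l,l']}x_j^{\xi_j}$.}
\end{equation}
Put $\delta=\prod_{l<l'}(x_{l'}-x_l)$. Powers of $\delta$ and rational functions are expanded in $|x_1|\ll\dots\ll|x_n|$.

A \emph{family} $g=(g_T)$ consists of one series for each path of shape $\la/\ka$, all of the same degree. Spaces of families are graded, and we speak only of their homogeneous elements. Let $C(\la/\ka,\mu)$ be the space of families
\[
g_T=\br{u,\phi(x_n)\cdots\phi(x_1)v_{\ka,\mu}},\qquad u\in V_{\la,\mu}^*,
\]
with the product taken along $T$. It is the restricted dual of $W(\la/\ka,\mu)$. The Heisenberg algebra makes it stable under multiplication by symmetric polynomials. Let $C_T(\la/\ka,\mu)$ be the space of its $T$-components. Adding $\one$ to $\mu$, or to both $\ka$ and $\la$, multiplies these spaces by a power of $x_1\cdots x_n$.

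\subsection{Local behaviour}
Let $\la/\ka$ have two boxes, and put $x_{21}=x_2-x_1$. There are three cases.
\begin{itemize}
\item[(R)] $b_2$ is the right neighbour of $b_1$, and there is one path.
\item[(L)] $b_2$ is the lower neighbour of $b_1$, and there is one path.
\item[(I)] The boxes are incomparable, and there are two paths $T,T'$.
\end{itemize}
In case (I) both boxes can be added to $\ka$. Since $\ka_i-i$ is strictly decreasing, and $\ka_{i-1}>\ka_i$ when a box can be added in row $i$, their contents do not differ by $0$ or $\pm1$.

\begin{prop}\label{local}
There are constant vectors $F_\pm$, indexed by paths, such that every family $g=(\br{u,\phi(x_2)\phi(x_1)w})$ with $w\in V_{\ka,\mu}$ has, near $(1,1)$, the form
\begin{equation}\label{loc}
g=x_{21}^{\tau}\,g_+F_++x_{21}^{1-\tau}g_-F_-,\qquad g_\pm\text{ holomorphic and symmetric},
\end{equation}
with $\tau=t$. We have $F_-=0$ in case (R) and $F_+=0$ in case (L). In case (I) the $F_\pm$ are linearly independent.
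\end{prop}
\begin{proof}
By (F2), the square of $V_{\ve_1,0}$ is the sum of $V_+=V_{2\ve_1,0}$ and $V_-=V_{\ve_1+\ve_2,0}$, the first being absent if $p=k+1$. The multiplicity of $V_{\la,\mu}$ in $V_-\boxtimes V_{\ka,\mu}$ is $0,1,1$ in the three cases. The total multiplicity is the number of paths, so for $V_+$ it is $1,0,1$. Let $\mathcal Y_\pm$ be the corresponding intertwining operators.

By \eqref{ext}, $\phi(z)e$ equals $z^tw_+(z)$ in $V_+$ and $z^{1-t}w_-(z)$ in $V_-$, where $w_\pm$ are power series with $w_\pm(0)\ne0$. Associativity gives \eqref{loc} and the assertions on $F_\pm$, with
\[
g_\pm=\br{u,\mathcal Y_\pm(w_\pm(x_{21}),x_1)w}.
\]
Skew-symmetry and multiplicity one show that $e^{zL_{-1}}w_\pm(-z)$ is a multiple of $w_\pm(z)$. Setting $z=0$, the multiple is $1$. Hence $g_\pm$ is symmetric.
\end{proof}

Fix $\mu$, and with it the vectors $F_\pm$. For $\tau\in t+\Z$, let $E^\tau(\la/\ka)$ be the space of all families which converge and continue as in (F3) and satisfy \eqref{loc}. Denote by $\ord$ the lowest exponent of $x_1$.

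\begin{lem}\label{two}
Let $g\in E^\tau(\la/\ka)$ be non-zero, of degree $d$.
\begin{enumerate}
\item In cases (R) and (L), $g$ is $x_{21}^\tau$, respectively $x_{21}^{1-\tau}$, times a power of $x_1x_2$ and a symmetric polynomial. Its leading exponent satisfies $(D_\tau)$.
\item In case (I), both components are non-zero and $\ord g_T+\ord g_{T'}\le d$.
\end{enumerate}
Consequently the families of given degree, with orders bounded below by a given number, form a finite dimensional space.
\end{lem}
\begin{proof}
Suppose that $f=x_1^\eta x_2^{\eta'}Q(x_1/x_2)$, with $Q(0)\ne0$, converges and continues as in (F3), and is holomorphic and symmetric near $(1,1)$. Then $Q$ has no singularity at $1$, so it is entire. It satisfies $Q(z)=z^{\eta'-\eta}Q(1/z)$. Thus $Q$ is a polynomial and
\begin{equation}\label{pol}
\eta'-\eta\in\Z_{\ge0}.
\end{equation}
Taking $f=g_\pm$ proves (1).

In case (I), suppose $g_T=0$. Since $2\tau\notin\Z$ and the $T$-components of $F_\pm$ are not both zero, one of $g_\pm$ vanishes. By \eqref{pol}, the exponents of $x_1$ and $x_2$ in $g_{T'}$ then differ by $\pm t$ modulo $\Z$. So the contents differ by $\pm1$, which is impossible.

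Now put $\vartheta=x_2\partial_2-x_1\partial_1$ and $f=g_T\vartheta g_{T'}-g_{T'}\vartheta g_T$. By \eqref{loc}, $f$ is a constant multiple of
\[
(1-2\tau)(x_1+x_2)g_+g_-+x_{21}(g_+\vartheta g_--g_-\vartheta g_+),
\]
which is holomorphic and symmetric. The degree of $f$ is $2d$. Its order is $\ord g_T+\ord g_{T'}$, because the two orders are different modulo $\Z$. So \eqref{pol} gives (2).

For the last assertion, $g\mapsto g_T$ is injective and $\ord g_T$ takes finitely many values.
\end{proof}

For an arbitrary shape, define $E^\tau(\la/\ka)$ by the following condition on a family $g$. Take any $T$ and $l$, and collect the components along the paths which agree with $T$ outside the positions $l,l+1$. Their coefficient of any monomial in the other variables must lie in the space $E^\tau$ of the shape $\{b_l,b_{l+1}\}$. For $\tau=t$ these conditions are the quadratic relations of Theorem \ref{thm3}. Proposition \ref{local} says that $C(\la/\ka,\mu)\subset E^t(\la/\ka)$.

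\begin{prop}\label{indep}
For every $T$, the map $g\mapsto g_T$ is injective on $E^\tau(\la/\ka)$.
\end{prop}
\begin{proof}
Any two paths are connected by exchanges of consecutive incomparable boxes. Apply Lemma \ref{two}(2) to each coefficient.
\end{proof}

So each $C_T(\la/\ka,\mu)$ is dual to $W(\la/\ka,\mu)$. By triangularity of the pairing, the vectors \eqref{mono} labelled by the leading exponents of $C_T(\la/\ka,\mu)$ form a basis. Our task is to find these exponents.

\subsection{Changing the second label}
\begin{prop}\label{dual}
If $\mu,\mu-\ve_i\in P^{p'}$, then $C_T(\la/\ka,\mu-\ve_i)\subset C_T(\la/\ka,\mu)$.
\end{prop}
\begin{proof}
Consider $\phi(x)\tilde\phi(y)$ and $\tilde\phi(y)\phi(x)$ from $V_{\nu,\mu}$ to $V_{\nu+\ve_j,\mu-\ve_i}$. Both are non-zero. The space of iterates is one dimensional, with intermediate module $V_{\ve_1,-\ve_k}$. So the two products are analytic continuations of each other, up to a non-zero constant.

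They are regular at $x=y$, since $h(\ve_1,-\ve_k)=h(\ve_1,0)+h(0,-\ve_k)$. A matrix element is therefore a monomial times an entire function of $y/x$ of polynomial growth, that is, a polynomial. Hence the two products are proportional as formal series.

Now move $\tilde\phi(y)$ to the left in $\br{u,\phi(x_n)\cdots\phi(x_1)\tilde\phi(y)v_{\ka,\mu}}$. By Lemma \ref{top}, the lowest coefficient of $\tilde\phi(y)v_{\ka,\mu}$ is a non-zero multiple of $v_{\ka,\mu-\ve_i}$. Extracting that power of $y$ gives the inclusion.
\end{proof}

\section{Leading Exponents}

\subsection{Spectral projections}
Consider the Calogero--Moser and Sekiguchi operators
\begin{align*}
H_\tau&=\sum_l\partial_l^2-2\tau(\tau-1)\sum_{l<l'}(x_l-x_{l'})^{-2},\\
S_\tau(y)&=\delta^{\tau-1}\det\bigl[x_l^{j-1}(y+x_l\partial_l+(j-1)\tau)\bigr]_{l,j=1}^n\,\delta^{-\tau}.
\end{align*}
The coefficients of $S_\tau(y)$ in $y$ commute; see \cite[Section 2.1]{FJMM}. They are polynomials in the $x_l\partial_l$ over $\C[[x_1/x_2,\dots,x_{n-1}/x_n]]$. Modulo the maximal ideal $\mathfrak m$ of this ring,
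\begin{equation}\label{sym}
S_\tau(y)\equiv\prod_l(y+x_l\partial_l).
\end{equation}
The next lemma is a standard fact about spherical Cherednik algebras.

\begin{lem}\label{gen}
The coefficients of $S_\tau(y)$ lie in the algebra generated by $H_\tau$ and the symmetric polynomials.
\end{lem}
\begin{proof}
After conjugation by $\delta^\tau$, all these operators belong to the spherical rational Cherednik algebra, acting on symmetric functions. Indeed $H_\tau$ becomes the sum of the squares of the Dunkl operators, and $S_\tau(y)$ becomes a symmetric polynomial in the Cherednik operators \cite[Section 2.1]{FJMM}. Filtered by the order of differential operators, that algebra has associated graded ring $\C[x,\zeta]^{S_n}$ \cite{EG}. By Weyl's theorem this ring is generated by the sums $\sum_lx_l^i\zeta_l^j$. Such a sum is proportional to the symbol of $(\operatorname{ad}H_\tau)^j\sum_lx_l^{i+j}$.
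\end{proof}

\begin{lem}\label{stab}
The space $E^\tau(\la/\ka)$ is stable under the coefficients of $S_\tau(y)$.
\end{lem}
\begin{proof}
Let $n=2$. In the coordinates $z=x_{21}$ and $z'=x_1+x_2$ we have $H_\tau=2(\partial_z^2-\tau(\tau-1)z^{-2}+\partial_{z'}^2)$. This preserves the form \eqref{loc}, and so does multiplication by a symmetric Laurent polynomial.

For general $n$, subtract from $H_\tau$ the two variable operator in $x_l,x_{l+1}$. What remains is a differential operator in the other variables. When it is expanded in those variables, its coefficients are symmetric Laurent polynomials in $x_l,x_{l+1}$. Only finitely many terms contribute to a given coefficient of $H_\tau g$, because the partial sums of the exponents of $g_T$ are bounded below. So $H_\tau$ preserves $E^\tau(\la/\ka)$. The same holds for symmetric polynomials, and Lemma \ref{gen} applies.
\end{proof}

A given family lies in some $\mathcal S=\bigoplus_Tx^{\eta^T}\C[[x_1/x_2,\dots,x_{n-1}/x_n]]$. Let $\chi$ be a multiset of $n$ numbers. On each finite dimensional quotient $\mathcal S/\mathfrak m^N\mathcal S$, project onto the joint generalized eigenspace where $S_\tau(y)$ has eigenvalue $\prod_{\eta\in\chi}(y+\eta)$. This projection is a polynomial in the coefficients of $S_\tau(y)$. Let $\pi_\chi$ be the inverse limit of the projections. It has the following properties.
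\begin{itemize}
\item[(P1)] It preserves every closed invariant subspace. This includes $E^\tau\cap\mathcal S$, which is closed by the last assertion of Lemma \ref{two}. It also includes the subspaces defined by lower bounds on the orders $\ord g_T$.
\item[(P2)] If the leading exponent of $g_T$ is an arrangement of $\chi$, then $\pi_\chi g\ne0$.
\item[(P3)] The leading exponent of each non-zero component of $\pi_\chi g$ is an arrangement of $\chi$.
\end{itemize}
The last two hold because, by \eqref{sym}, $\pi_\chi$ multiplies a leading term by $1$ if its exponent is an arrangement of $\chi$, and by $0$ otherwise.

\subsection{The case $p\ge k+2$}
\begin{prop}\label{lead}
Let $p\ge k+2$ and $0\ne g\in E^\tau(\la/\ka)$. Let $\xi$ be the leading exponent of some $g_T$.
\begin{enumerate}
\item The filling $\xi$ satisfies $(D_\tau)$.
\item Let $b$ be a minimal box. If $\ord g_{T'}\ge\alpha$ for all paths $T'$ beginning with $b$, then $\xi(b)\ge\alpha$.
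\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $b'$ be the right or lower neighbour of $b$. By \eqref{block} we may assume that $T$ begins with $b$ and ends with $b'$. The other boxes of the cylinder with the same content as $b$ or $b'$ are $b+(j,j)$ and $b'+(j,j)$, $j\ne0$. They are smaller than $b$ for $j<0$ and larger than $b'$ for $j>0$, so they lie outside the shape. Let $\chi$ be the multiset of values of $\xi$. It follows that every filling with multiset $\chi$ agrees with $\xi$ at $b$ and $b'$.

Since $k\ge2$ and $p-k\ge2$, no box lies strictly between $b$ and $b'$. So there is a path $T'$ in which they are consecutive. By (P1), (P2) and Proposition \ref{indep}, the family $\pi_\chi g$ lies in $E^\tau$ and has a non-zero $T'$-component. By (P3), its leading exponent agrees with $\xi$ at $b$ and $b'$. The required inequality now follows from \eqref{block} and Lemma \ref{two}(1).

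(2) We may assume that $T$ ends with $b$. Then $b$ is both minimal and maximal, so no other box of the shape has its content. Take $T'$ beginning with $b$. As before $\xi(b)=\ord(\pi_\chi g)_{T'}$, and this is at least $\alpha$ by (P1).
\end{proof}

\subsection{Ward identities}
The following is a form of the Calogero--Sutherland property of degenerate fields studied in \cite{ES,EPSS}.

\begin{prop}\label{ward}
The space $C=C(\la/0,0)$ is stable under $H_t$ and under $\sum_lx_l^m\partial_l$ for $m\ge0$.
\end{prop}
\begin{proof}
Let $\Phi$ be the vector valued family $\phi(x_n)\cdots\phi(x_1)v_{0,0}$. Let $\Phi_s^l$ be obtained by replacing $\phi(x_l)$ with the field of $e_s$. Write $X\equiv0$ if $\br{u,X}\in C$ for all $u$.

The modes $U_{s,(m)}$ with $m\ge0$ kill $v_{0,0}$. So the first two relations of \eqref{null} give $t\sum_lx_l^m\Phi^l_s=U_{s+1,(m)}\Phi$ for $s<k$, while $\Phi_k^l=0$. Thus
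\begin{equation}\label{w1}
\sum_lx_l^m\Phi_s^l\equiv0\qquad(m\ge0,\ 0\le s\le k).
\end{equation}
Let $U_s(x)_+$ be the part of $U_s(x)$ with non-negative powers of $x$. The third relation of \eqref{null} gives
\begin{equation}\label{w2}
\Phi_s^l+\partial_l\Phi_{s-1}^l=U_s(x_l)_+\Phi+t\sum_{j\ne l}\frac{\Phi^j_{s-1}}{x_l-x_j}.
\end{equation}
Put $A_l=t\sum_{j\ne l}(x_l-x_j)^{-1}$. For $s=1$ this reads
\[
\Phi_1^l=-(\partial_l-A_l)\Phi+U_1(x_l)_+\Phi .
\]
Multiply by $x_l^m$, sum over $l$, and use \eqref{w1}. As $\sum_lx_l^mA_l$ is a symmetric polynomial, we get $\sum_lx_l^m\partial_l\Phi\equiv0$.

Summing \eqref{w2} for $s=2$ gives $\sum_l(\partial_l+A_l)\Phi_1^l\equiv0$. Substitute the formula for $\Phi_1^l$. The terms containing $U_1$ are $\equiv0$ by what was just proved. The rest is $-\sum_l(\partial_l+A_l)(\partial_l-A_l)\Phi=-H_t\Phi$.
\end{proof}

\subsection{The case $p=k+1$}\label{abel}
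Let $p'=k+r$, so that $\theta=-(r-1)/(k+1)$. The boxes form a chain, and the only path from $0$ is $b_l=(l,1)$. The lower neighbour of $b_l$ is $b_{l+1}$, and its right neighbour is $b_{l+k}$.

Since $r/k-t/k=-\theta$, the correlation functions of $a(z)$ on $v$ form the space
\[
I_n^\mu=\delta^{-\theta}C(\la/0,\mu).
\]
For the same reason, case (L) of Lemma \ref{two} shows that all matrix elements of $a(x_2)a(x_1)$ are symmetric Laurent polynomials. So the $a_j$ commute. Leading exponents change by $m_l=\xi_l-(l-1)\theta$. The condition $\xi\ge\xi^\mu$ becomes $m_l\ge-\mu_l$, and $(D_t)$ becomes
\[
m_l\le m_{l+1},\qquad m_{l+k}-m_l\ge r.
\]

Let $P_\nu$ be the Jack polynomial with parameter $\theta$, in the convention of \cite{FJMM}. By triangularity, its leading exponent in our sense is $\nu$ arranged increasingly.

\begin{prop}\label{jack}
We have $I^0_{k+1}\subset I_{k+1}^{(k,r)}$. The leading exponents of $C(\la/0,0)$ satisfy $(D_t)$.
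\end{prop}
\begin{proof}
As $H_t=H_\theta$, Proposition \ref{ward} and Lemma \ref{gen} show that $I^0_{k+1}$ is stable under $\delta^{-\theta}S_\theta(y)\delta^\theta$. On symmetric polynomials this operator is triangular, with eigenvalues $\prod_i(y+\nu_i+(k+1-i)\theta)$. They are distinct, because $0,\theta,\dots,k\theta$ are distinct modulo $\Z$. So all $P_\nu$ in $k+1$ variables exist, and $I_{k+1}^0$ is spanned by some of them.

The lowest degree in $I_{k+1}^0$ is $r>0$, and this space is stable under $\sum\partial_l$. By Taylor's formula its elements vanish at $(1,\dots,1)$. Let $P_\nu$ be one of them. Dividing by a power of $x_1\cdots x_{k+1}$, we arrange $\nu_{k+1}=0$. By \cite[VI.10]{Mac},
\[
P_\nu(1,\dots,1)=\prod_{(i,j)\in\nu}\frac{(k+2-i)\theta+j-1}{(\nu'_j-i+1)\theta+\nu_i-j}.
\]
No denominator vanishes, and a numerator vanishes only for $(i,j)=(1,r)$. Hence $\nu_1-\nu_{k+1}\ge r$, which proves the inclusion.

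Elements of $I_n^0$ are symmetric, so their leading exponents are weakly increasing. Their coefficients with respect to any $n-k-1$ variables lie in $I_{k+1}^0$. The second assertion follows by \eqref{block}.
\end{proof}

\section{Monomial Bases}

\subsection{Spanning}
\begin{prop}\label{span}
Every leading exponent of $C_T(\la/\ka,\mu)$ is admissible.
\end{prop}
\begin{proof}
Let $\xi$ be the leading exponent of the series given by $u$. Choose $N$ with $-N<\ka_k$, and prolong $T$ backwards to start at $-N\one$. By \eqref{ext}, the longer series given by $u$ has as leading exponent the extension of $\xi$ by $\xi^\mu$.

We can reach $\mu$ from $\mu_1\one$ by subtracting unit vectors inside $P^{p'}$. By Proposition \ref{dual}, the longer series is therefore a power of the product of the variables times a series with $\ka=\mu=0$. By Proposition \ref{lead} or \ref{jack}, the extended filling satisfies $(D_t)$. Each of its rows begins with values of $\xi^\mu$, so the row conditions give $\xi\ge\xi^\mu$.
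\end{proof}

\subsection{Linear independence}
Fix $\la$. Let $X(\ka,\mu)$ be the character of $C_T(\la/\ka,\mu)$ with respect to the degree in $x$. By Proposition \ref{indep} it does not depend on $T$. Let $Z(\ka,\mu)=\sum q^{|\xi|}$, summed over admissible fillings, where $|\xi|=\sum_b\xi(b)$. We have just shown that $X\le Z$ coefficientwise. For the converse we use intertwining operators, following the idea of \cite{Ge,CLM,Pr}.

\begin{prop}\label{lower}
We have $X(\ka,\mu)=Z(\ka,\mu)$.
\end{prop}
\begin{proof}
First let $p'>k$. We use induction on $n$, the case $n=0$ being trivial. Choose integers $i\le i'$ with $\ka_{i-1}>\ka_i$ and $\mu_{i'}>\mu_{i'+1}$, and with $i'-i$ minimal. Then $i'-i<k$, and both $\ka$ and $\mu$ are constant on $[i,i']$. Put $\mu'=\mu-\ve_{i'}-\dots-\ve_i$. The successive subtractions stay in $P^{p'}$, so
\begin{equation}\label{incl}
C_T(\la/\ka,\mu')\subset C_T(\la/\ka,\mu).
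\end{equation}

Suppose that $b=(i,\ka_i+1)$ lies in the shape, and take $T$ beginning with $b$. By \eqref{ext}, extracting the coefficient of $x_1^{\xi^\mu(b)}$ maps $C_T(\la/\ka,\mu)$ onto the corresponding space for $\ka+\ve_i$. It kills the subspace \eqref{incl}, since $\xi^{\mu'}(b)=\xi^\mu(b)+1$. Therefore
\begin{equation}\label{rec}
X(\ka,\mu)\ge X(\ka+\ve_i,\mu)+X(\ka,\mu').
\end{equation}

The series $Z$ satisfies \eqref{rec} with equality. Indeed, the admissible fillings with $\xi(b)=\xi^\mu(b)$ correspond to those of $\la/(\ka+\ve_i)$. For the others, note that $\xi-\xi^\mu$ weakly increases along rows, and also from $b$ down to row $i'$. So $\xi(b)>\xi^\mu(b)$ is equivalent to $\xi\ge\xi^{\mu'}$.

If $b$ is not in the shape, the rows $i,\dots,i'$ are empty. Both relations then hold with the first term on the right omitted.

In either case the induction hypothesis gives $(X-Z)(\ka,\mu)\ge(X-Z)(\ka,\mu')$. Iterating, we get $(X-Z)(\ka,\mu)\ge-Z(\ka,\mu'')$ for labels $\mu''$ whose entries tend to $-\infty$. The right hand side tends to $0$ coefficientwise, so $X\ge Z$.

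Now let $p'=k$. Then $\mu\in\Z\one$, and we may take $\mu=0$. By \eqref{ext}, the admissible monomials on $v_{\ka,0}$ are among those on $v_{-N\one,0}$ for large $N$. So we may also take $\ka=0$.

For admissible $\xi$, the function $\xi-\xi^0$ is now non-negative and order preserving. Choose a path along which it weakly increases. The family given by the dual highest weight vector has leading exponent $\xi^0$. Multiplying it by a monomial symmetric polynomial, we obtain $g\in C$ with leading exponent $\xi$ along that path.

Let $\chi$ be the multiset of values of $\xi$. By Proposition \ref{ward}, Lemma \ref{gen}, (P1) and (P2), we have $0\ne\pi_\chi g\in C$. The leading exponent of $(\pi_\chi g)_T$ is admissible and has multiset $\chi$. An admissible filling is determined by its multiset, since it strictly increases along the boxes of a given content. Hence $\xi$ is a leading exponent of $C_T$.
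\end{proof}

Thus the leading exponents are exactly the admissible fillings. This proves the first assertion of Theorem \ref{thm1}.

\subsection{Counting admissible fillings}
We apply the lattice path method of \cite{GK}. Set $1/(q)_d=0$ for $d<0$.

\begin{lem}\label{count}
Let $0<\tau\in t+\Z$, and let $\alpha_i$ $(i\in\Z/k\Z)$ be numbers such that
$N_i=\alpha_i-(\ka_i+1-i)\tau$ is a weakly increasing sequence of integers. The fillings of $\la/\ka$ satisfying $(D_\tau)$ and $\xi(i,\ka_i+1)\ge\alpha_i$ have generating function
\begin{equation}\label{LGV}
\sum_\xi q^{|\xi|}=\sum_w\sgn(w)\prod_{i=1}^k\frac{q^{\alpha_id_i+\tau\binom{d_i}2}}{(q)_{d_i}},\qquad d=w\cdot\la-\ka.
\end{equation}
If $\la_i<\ka_i$ for some $i$, the right hand side is zero.
\end{lem}
\begin{proof}
Consider lattice paths in $\Z^2$ with vertical steps $(c,N)\to(c,N+1)$ of weight $1$ and horizontal steps $(c-1,N)\to(c,N)$ of weight $q^{N+c\tau}$. Encode row $i$ of a filling as a lattice path from $(\ka_i-i,N_i)$ to $(\la_i-i,\infty)$. The box $(i,j)$ gives the horizontal step with $c=j-i$ and $N=\xi(i,j)-c\tau$. The resulting system is invariant under translation by $(-p,p\tau)$. The second inequality of $(D_\tau)$ says that its members do not meet.

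The term $w$ of \eqref{LGV} counts all periodic systems whose $i$-th member ends in the column $\la_{w(i)}-w(i)$. A lattice path never meets its own translates. So we can exchange tails, periodically, at the intersection with least $N+c\tau$. This preserves the weight and multiplies $w$ by a reflection, and the intersecting systems cancel. The starting points move strictly left and weakly up as $i$ grows. Hence a non-intersecting system has increasing $w$, that is, $w=1$.
\end{proof}

Take $\tau=t$ and $\alpha_i=\xi^\mu(i,\ka_i+1)$, so that $N_i=i-1-\mu_i$. By \eqref{hdiff} we obtain
\[
\ch W(\la/\ka,\mu)=\sum_w\sgn(w)\frac{q^{h(w\cdot\la,\mu)}}{\prod_{i=1}^k(q)_{(w\cdot\la)_i-\ka_i}}.
\]
As $|\ka|\to-\infty$ this tends to \eqref{FKW}. So the principal subspaces exhaust $V_{\la,\mu}$, and Theorem \ref{thm1} is proved.

\subsection{Relations and finitization}
\begin{proof}[Proof of Theorem \ref{thm2}]
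Commutativity was shown in Section \ref{abel}. Part (1) is Theorem \ref{thm1} in the variables $m_l$.

Let $\tilde I_n\supset I^\mu_n$ be the annihilator of the ideal generated by the relations of degree at most $k+1$. Its elements are symmetric. For $j\le k+1$, their coefficients with respect to any $n-j$ variables lie in $I_j^\mu$. By \eqref{block} their leading exponents satisfy the conditions in (1). So $\tilde I_n=I_n^\mu$. For $\mu=0$, part (1) shows that there are no relations of degree at most $k$. This proves (2).

By (1), $I_n^0$ and $I_n^{(k,r)}$ have the same character. For $n\le k$ both consist of all symmetric polynomials, and for $n=k+1$ they agree by Proposition \ref{jack}. By \cite[Proposition 3.2]{FJMM}, the coefficients of the powers of $x_n$ in an element of $I_n^{(k,r)}$ lie in $I_{n-1}^{(k,r)}$. Therefore $I_n^{(k,r)}\subset\tilde I_n=I_n^0$, which proves (3).

The dual of the quotient in (4) consists of the elements of $I_n^{(k,r)}$ of degree less than $N$ in each variable. By triangularity it is spanned by the admissible $P_\nu$ with $\nu_1<N$. Their leading exponents give (4).
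\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $0\ne g\in E^t(\la/0)$ have no negative powers of $x_1$. By Proposition \ref{lead}, the leading exponent of $g_T$ satisfies $(D_t)$. Also $\xi(1,1)\ge0$. Moving down the first column and then along a row, we get $\xi\ge\xi^0$. By Proposition \ref{indep}, the space of such $g$ has character at most $Z(0,0)$. This is the character of its subspace $C(\la/0,0)$.
\end{proof}

\section{The Virasoro Minimal Series}

Theorem \ref{thm4} for $p=3$ is proved in \cite{FJMMT2}. So let $k=2$ and $4\le p<p'$. Since $M_{r,s}\simeq M_{p-r,p'-s}$, we may assume $s\le p'-2$. Put
\[
r_0=\min(s,p-2),\quad\ka=(r_0-1,0),\quad\mu=(s-1,0),\quad\alpha_i=\xi^\mu(i,\ka_i+1).
\]
A path of length $n$ from $r_0$ to $r$ has a shape $\la/\ka$. To a vector
\begin{equation}\label{vmono}
\psi_{-m_n}\cdots\psi_{-m_1}\ket{r_0,s}\in M_{r,s}
\end{equation}
along this path we attach the filling
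\begin{equation}\label{shift}
\xi_l=m_l-\Delta_{2,1}+\gamma+(l-1)(t/2-1),\qquad\gamma=(t|\ka|-|\mu|)/2.
\end{equation}

\begin{thm}\label{thm5}
For each possible length $n$, fix one path from $r_0$ to $r$. The vectors \eqref{vmono} along these paths whose fillings satisfy $(D_{t-1})$ and $\xi(i,\ka_i+1)\ge\alpha_i$ form a basis of $M_{r,s}$.
\end{thm}

\subsection{Filtration by length}
The filtration below and the passage from $t$ to $t-1$ are suggested by the case $p=3$ in \cite{FJM,FJMMT2}. Let $G_n\subset M_{r,s}$ be the span of all vectors \eqref{vmono} of length at most $n$.

Their union is $M_{r,s}$. Indeed, let $w$ lie in the union and let $u$ vanish on it. Then $\br{u,\psi(x_2)\psi(x_1)w}=0$ for all paths from $r$ to $r$, so the vacuum channel of this product vanishes. Up to a non-zero factor, that channel is
\begin{equation}\label{vac}
\br{u,w}+\frac{2\Delta_{2,1}}{c}\,x_{21}^2\sum_j\br{u,L_jw}x_1^{-j-2}+O(x_{21}^3),
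\end{equation}
where the central charge $c$ and $\Delta_{2,1}$ are non-zero. So the union is a submodule, and it contains $\ket{r,s}$ by \eqref{ext}.

For $u\in M_{r,s}^*$ vanishing on $G_{n-1}$, define a family by
\begin{equation}\label{fam}
g_T=(x_1\cdots x_n)^\gamma\,\delta^{t/2-1}\br{u,\psi(x_n)\cdots\psi(x_1)\ket{r_0,s}}.
\end{equation}
These families form the dual of $G_n/G_{n-1}$. Their leading exponents are related to those of the $\psi$-correlators by \eqref{shift}. Note that $\delta g\in C(\la/\ka,\mu)$.

\begin{prop}\label{nest}
The family \eqref{fam} lies in $E^{t-1}(\la/\ka)$.
\end{prop}
\begin{proof}
Call two consecutive variables $x_1,x_2$, and take a coefficient of $x_{21}g$ with respect to the others. It is a finite sum of terms
\[
Q\,(x_1x_2)^{\gamma'}x_{21}^{t/2}\br{u',\psi(x_2)\psi(x_1)w},
\]
each lying in $E^t$. Here $Q$ is a symmetric Laurent polynomial, $w$ is a monomial vector, and $u'$ is $u$ composed with a monomial.

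If $g_-$ is present, it comes from the vacuum channel \eqref{vac}. Now $\br{u',w}$ is the value of $u$ on a monomial vector of length $n-2$, which is zero. Hence $g_-$ is divisible by $x_{21}^2$. Dividing \eqref{loc} by $x_{21}$ gives the same form with $\tau=t-1$.
\end{proof}

\subsection{Proof of Theorems \ref{thm5} and \ref{thm4}}
By Propositions \ref{nest} and \ref{indep}, for any one $T$ the leading exponents of the series $g_T$ label a basis of $G_n/G_{n-1}$. They satisfy $(D_{t-1})$ by Proposition \ref{lead}(1).

If the box $(i,\ka_i+1)$ is minimal, then \eqref{ext} and Proposition \ref{lead}(2) give $\xi(i,\ka_i+1)\ge\alpha_i$. It fails to be minimal only for $i=2$ and $r_0=s=1$. In that case
\[
\xi(2,1)\ge\xi(1,1)+2-t>1-t=\alpha_2 .
\]
So the vectors of Theorem \ref{thm5} span $M_{r,s}$.

To count them, apply Lemma \ref{count} with $\tau=t-1$. Here $N_i=\ka_i-\mu_i$, which weakly increases because $0\le s-r_0\le p'-p$. By \eqref{shift} and \eqref{hdiff}, in the grading by $L_0$ the term $w$ of \eqref{LGV} becomes
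\[
\sgn(w)\,q^{\Delta_{r_0+d_1-d_2,s}}\frac{q^{d_1d_2}}{(q)_{d_1}(q)_{d_2}}.
\]
As $w$ varies, $r_0+d_1-d_2$ runs over the numbers $\pm r+2pj$ ($j\in\Z$), with $\sgn(w)=\pm1$. As $n$ varies, $(d_1,d_2)$ runs over all pairs with the given difference. By the Durfee rectangle identity the last factor sums to $1/(q)_\infty$. The total is
\[
\frac1{(q)_\infty}\sum_{j\in\Z}\bigl(q^{\Delta_{r+2pj,s}}-q^{\Delta_{-r+2pj,s}}\bigr),
\]
which is $\ch M_{r,s}$ by \eqref{FKW}. This proves Theorem \ref{thm5}.

Now let $s=r_0=1$. A sequence $(\xi_1,\dots,\xi_n)$ determines its path, because the boxes that can be added at each step have distinct contents. For a non-zero family \eqref{fam}, take the least of the leading exponents of all its components. The sequences $\xi$ so obtained again label a basis of $G_n/G_{n-1}$. They satisfy $\xi_1\ge0$ and $(D_{t-1})$.

Suppose that $b_l$ and $b_{l+1}$ are incomparable, and take the coefficient of $\prod_{j\ne l,l+1}x_j^{\xi_j}$. Its two components have orders $\xi_l$ and $\xi'$, with $\xi'>\xi_l$ by minimality. Lemma \ref{two}(2) gives $\xi_l+\xi'\le\xi_l+\xi_{l+1}$. Hence $\xi_{l+1}>\xi_l$.

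Under \eqref{shift}, this is the third displayed condition of Theorem \ref{thm4}. The first two are $(D_{t-1})$ for consecutive boxes. The fourth is $(D_{t-1})$ for $b_l$ and its right neighbour $b_{l+2}$. Finally $\xi_1\ge0$ means $m_1\ge\Delta_{2,1}$. So the vectors of Theorem \ref{thm4} span $M_{r,1}$. Their generating function is $\ch M_{r,1}$ by \cite[Theorem 2.2]{FJMMT2}, and therefore they form a basis. \qed

\end{document}
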